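\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title[Irregularities of distribution and caps of convex bodies]
{Irregularities of distribution and caps of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
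Let $D_C(N)$ be the least mean square discrepancy of $N$ points in $\T^d$ with
respect to the translated and dilated copies of a convex body $C$. For planar
bodies with a curved arc, Brandolini and Travaglini proved lower bounds ranging
from $N^{2/5}$ to $N^{1/2}$. We find the exact order for each of these bodies:
\[
D_C(N)\approx\inf_{Y\ge1}\left\{Y+N^2V(Y)^2\right\},
\]
where $V(Y)$ measures the smallest pair of opposite caps of depth $1/Y$. In every
dimension, a $\cC^2$ boundary gives $D_C(N)\approx N^{1-1/d}$, while one $\cC^2$
piece with $r$ nonzero principal curvatures gives
\[
D_C(N)\gtrsim N^{2r/(2d+r)} .
\]
This exponent is sharp for all $1\le r\le d-1$. For arbitrary planar bodies we
prove a lower and an upper bound, both of which are attained. It follows that
only polygons have order $\log N$, and that every order $N^a$ with $0<a\le1/2$
occurs.
\end{abstract}
\maketitle

\section{Introduction}

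A finite set cannot imitate Lebesgue measure too well. The basic quantitative
form of this principle was found by K. Roth \cite{Roth} in 1954.

\begin{theorem}[Roth]
Every set $\cP$ of $N$ points in $[0,1)^2$ satisfies
\[
\int_0^1\!\int_0^1\left|\card\left(\cP\cap([0,x)\times[0,y))\right)-Nxy\right|^2dx\,dy\ge c\log N .
\]
\end{theorem}

H. Davenport \cite{Dav} showed that the logarithm is the true order. We study
the same question for the homothetic copies of a fixed convex body
$C\subset\R^d$, $d\ge2$. For a collection $\cP$ of $N\ge2$ points of
$\T^d=\R^d/\Z^d$, not necessarily distinct, put
\[
\cD(\cP)=\int_0^1\!\int_{\T^d}\left|\card\left((\cP+\Z^d)\cap(\lambda C+x)\right)-\lambda^dN|C|\right|^2dx\,d\lambda ,
\]
and let $D_C(N)$ be the infimum of $\cD(\cP)$ over all such collections. The
constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ may depend on $C$ and
on fixed exponents, but never on $N$.

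\medskip

For convex polygons $D_C(N)\approx\log N$. See J. Beck \cite{Beck88},
H. Montgomery \cite[Ch.~6]{Mon} and M. Drmota \cite{Drm} for the lower bound,
and J. Beck and W. Chen \cite{BC} for the upper bound. For a disk the order is
$N^{1/2}$ (see \cite{Beck87}, \cite{Mon}). In \cite{Beck88} Beck also considered
the largest discrepancy of the homothetic copies of an arbitrary planar convex
body. Its square is at least $c\log N$ and, up to powers of $\log N$, lies
between $\xi_N$ and $\xi_N^2$. Here $\xi_N\lesssim N^{1/4}$ measures how well $C$
is approximated by inscribed polygons.

L. Brandolini and G. Travaglini \cite{BT} related $D_C(N)$ to the chords of $C$.
For $\Theta=(\cos\theta,\sin\theta)$ let $\gamma(\theta,\delta)$ be the sum of
the lengths of the two chords orthogonal to $\Theta$ that lie at distance
$\delta$ from the two supporting lines orthogonal to $\Theta$.

\begin{theorem}[Brandolini and Travaglini]\label{thm:BT}
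Let $1/2\le\sigma\le1$. Assume that, for small $\delta$,
\begin{align}
\gamma(\theta,\delta)&\gtrsim\delta^{1/2}&&\text{for all $\theta$ in some open interval},\label{H}\\
\gamma(\theta,\delta)&\gtrsim\delta^{\sigma}&&\text{for all $\theta$}.\label{Hs}
\end{align}
Then $D_C(N)\gtrsim N^{2/(2\sigma+3)}$.
\end{theorem}

Condition \eqref{H} holds as soon as $\partial C$ contains a $\cC^2$ arc which is
not a segment. Theorem \ref{thm:BT} gives $N^{1/2}$ for $\cC^2$ boundaries and
$N^{2/5}$ for piecewise $\cC^2$ boundaries other than polygons. For each $\sigma$
one body attaining the bound is constructed in \cite{BT}. That paper also shows
that \eqref{Hs} alone implies $D_C(N)\gtrsim N^{1-\sigma}$.

The same exponents appear when one also averages over an interval of rotations,
see D. Bilyk and M. Mastrianni \cite{BM} and T. Beretti \cite{Ber1}. In
\cite{Ber2} Beretti constructed bodies for which $D_C(N)$ oscillates, either
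between almost $\log N$ and almost $N^{1/2}$, or among prescribed exponents in
$(2/5,1/2)$. In higher dimensions L. Brandolini, L. Colzani and G. Travaglini
\cite{BCT} proved $D_C(N)\gtrsim N^{1-1/d}$ for smooth boundaries with finite
order of contact. R. Bramati, L. Brandolini and A. Monguzzi \cite{BBM} obtained
the exponent $1-\frac{d+1}{d^2+d-1}$ from a hypothesis on the Fourier transform,
which they verified for a barrel-shaped body.

\medskip

We improve Theorem \ref{thm:BT} in three ways. We replace the inequality by the
exact order of $D_C(N)$, for every body satisfying \eqref{H}. We extend the
bounds $N^{1/2}$ and $N^{2/5}$ to all dimensions, with sharp exponents. Finally,
we prove sharp bounds for planar bodies subject to no hypothesis.

\section{Main results}

We work with caps, which make sense in every dimension.

\begin{definition}
For $\xi\in\R^d\setminus\{0\}$ and $Y>0$ let
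\[
K(\xi)=\Big\{x\in C:\ \xi\cdot x\le\min_{y\in C}\xi\cdot y+1\Big\},
\]
\[
v(\xi)=\max\left\{|K(\xi)|,|K(-\xi)|\right\},\qquad V(Y)=\inf_{|\xi|=Y}v(\xi).
\]
\end{definition}

Thus $K(\xi)$ is a cap of depth $1/|\xi|$. In the plane the length of a chord is
a concave function of its depth, so $v(\rho\Theta)\approx\rho^{-1}\gamma(\theta,\rho^{-1})$
for large $\rho$. In particular \eqref{Hs} means that $V(Y)\gtrsim Y^{-1-\sigma}$
for $Y\ge1$.

\begin{theorem}\label{thm:exact}
Let $C$ be a planar convex body satisfying \eqref{H}. Then, for all $N\ge2$,
\begin{equation}\label{formula}
D_C(N)\approx\inf_{Y\ge1}\left\{Y+N^2V(Y)^2\right\}.
\end{equation}
The upper bound holds for every planar convex body.
\end{theorem}

This gives a converse to Theorem \ref{thm:BT} and settles the piecewise $\cC^2$
case, in which $\partial C$ is a finite union of closed $\cC^2$ arcs. We write
$C-C=\{x-y:x,y\in C\}$.

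\begin{corollary}\label{cor:exact}
Let $C$ be a planar convex body.
\begin{enumerate}
\item[a)] Under \eqref{H}, the bound $D_C(N)\gtrsim N^{2/(2\sigma+3)}$ holds if
and only if \eqref{Hs} holds.
\item[b)] $D_C(N)\approx N^{1/2}$ if and only if $C-C$ has $\cC^{1,1}$ boundary.
\item[c)] Let $\partial C$ be piecewise $\cC^2$ and not a polygon. Then
$D_C(N)\approx N^{2/5}$ if $C-C$ has a corner, and $D_C(N)\approx N^{1/2}$
otherwise.
\end{enumerate}
\end{corollary}

For example, a half disk has order $N^{1/2}$ and every smaller circular segment
has order $N^{2/5}$. Opposite corners play a similar role in Beretti's results on
intervals of rotations \cite{Ber1}.

\medskip

The next two theorems hold in every dimension.

\begin{theorem}\label{thm:dim}
Let $C\subset\R^d$ be a convex body and let $1\le r\le d-1$.
\begin{enumerate}
\item[a)] If $\partial C$ is $\cC^2$, then $D_C(N)\approx N^{1-1/d}$.
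\item[b)] If $\partial C$ is $\cC^2$ near one point at which at least $r$
principal curvatures are nonzero, then $D_C(N)\gtrsim N^{2r/(2d+r)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dimsharp}
For all $1\le r\le d-1$ there is a convex body $C\subset\R^d$ as in Theorem
\ref{thm:dim}\,b) such that
\[
D_C(N)\lesssim N^{2r/(2d+r)}(\log N)^{2(d-1-r)}.
\]
\end{theorem}

Suppose that $\partial C$ is the closure of finitely many connected open $\cC^2$
pieces. If $C$ is not a polytope, then some piece is not flat, and so
$D_C(N)\gtrsim N^{2/(2d+1)}$. Our example for $r=1$ is bounded by hyperplanes and
parabolic cylinders. Hence $2/(2d+1)$ is the $d$-dimensional form of the exponent
$2/5$.

\medskip

We return to the plane and drop all assumptions on $C$.

\begin{definition}
For $E\subset\R/\pi\Z$ let $S(E)$ be the length of the part of $\partial C$ where
the normal line has direction in $E$. For $t\ge1$ let $\cT(t)$ be the finite
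family of the dyadic intervals $I=[k\pi2^{-j},(k+1)\pi2^{-j})$, $0\le k<2^j$, such
that
\[
|I|\,S(I)^2\ge1/t .
\]
We put $\cN(t)=1+\card\cT(t)$.
\end{definition}

An arc with normals in $I$ encloses with its chord an area
$\lesssim|I|S(I)^2$. So $\cN(t)$ measures the complexity of $\partial C$ at area
scale $1/t$, in the spirit of the cap coverings of \cite{BL}. It is
$\approx1+\log t$ for a polygon and $\approx t^{1/3}$ for a disk.

\begin{theorem}\label{thm:all}
Every planar convex body satisfies
\begin{equation}\label{twosided}
\cN(N)\lesssim D_C(N)\lesssim\inf_{t\ge1}\left\{\cN(t)+N/t\right\}^2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:all}
Let $C$ be a planar convex body.
\begin{enumerate}
\item[a)] If $C$ is not a polygon, then $D_C(N)/\log N\to+\infty$.
\item[b)] If $S$ is not singular with respect to Lebesgue measure, then
$D_C(N)\gtrsim N^{1/3}$.
\end{enumerate}
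\end{corollary}

The hypothesis in b) says that the curvature of $\partial C$ is positive on a set
of positive length. Theorem \ref{thm:all} is a mean square counterpart of Beck's
bounds \cite{Beck88}. Both of its sides are attained up to constants.

\begin{theorem}\label{thm:range}
\begin{enumerate}
\item[a)] Let $0<a\le b<1/2$ and let $\Phi$ be a positive function on
$[1,+\infty)$ with $\Phi(x)/x^a$ nondecreasing and $\Phi(x)/x^b$ nonincreasing.
There is a planar convex body for which $D_C(N)$ and the right side of
\eqref{twosided} are both $\approx\Phi(N)$.
\item[b)] Let $\Psi(N)=N^\beta$ with $0<\beta<1/3$, or $\Psi(N)=(\log N)^\beta$
with $\beta>1$. There is a planar convex body with
$D_C(N)\approx\cN(N)\approx\Psi(N)$.
\item[c)] For every $\varepsilon>0$ there is a planar convex body with $S$
absolutely continuous and $D_C(N)\lesssim N^{1/3+\varepsilon}$.
\end{enumerate}
\end{theorem}

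\begin{remark}\label{rem:sharp}
Let $1/2<\sigma<1$. The body built for $\Phi(N)=N^{1-\sigma}$ satisfies
\eqref{Hs}. Therefore the bound $N^{1-\sigma}$ of \cite{BT} is sharp. Since
$1-\sigma<2/(2\sigma+3)$, it also follows that \eqref{formula} is false without
\eqref{H}.
\end{remark}

\begin{remark}
We do not determine the order of $D_C(N)$ for every planar body. It is not a
function of the order of $\cN$: for each $0<\beta<1/3$, our examples include
bodies with $\cN(t)\approx t^\beta$ of order $N^\beta$ and of order
$N^{2\beta/(1+\beta)}$. In higher dimensions we leave a logarithmic gap when
$r<d-1$, and we obtain no analog of Theorem \ref{thm:all}.
\end{remark}

\section{Cap estimates for Fourier transforms}

Put $\widehat\chi_C(\xi)=\int_Ce^{-2\pi i\xi\cdot x}dx$ and
$\widehat\cP(m)=\sum_{p\in\cP}e^{-2\pi im\cdot p}$. By Parseval's identity,
\begin{equation}\label{parseval}
\cD(\cP)=\sum_{m\in\Z^d\setminus\{0\}}|\widehat\cP(m)|^2w(m),\qquad
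w(\xi)=\int_0^1\lambda^{2d}|\widehat\chi_C(\lambda\xi)|^2d\lambda .
\end{equation}
In this section we compare $w$ with $v^2$.

\subsection{A lower bound in every dimension}

\begin{lemma}\label{lem:caps}
For $T\ge1$ we have $T^{-d}|K(\xi)|\le|K(T\xi)|\le|K(\xi)|$. Hence $V$ is
continuous and nonincreasing, and $V(Y)\gtrsim Y^{-d}$ for $Y\ge1$. Moreover
$v(\xi')\lesssim v(\xi)$ whenever $|\xi-\xi'|\le1$.
\end{lemma}

\begin{proof}
The homothety of ratio $1/T$, centered at a point of $C$ where $\xi\cdot x$ is
minimal, maps $K(\xi)$ into $K(T\xi)$. This gives the first claim. The second
follows because $K(\xi)=C$ for small $\xi$. For the last one, note that
$K(\xi')\subset K(\xi/(1+\diam C))$.
\end{proof}

For large $\xi$ the following estimate is known in the plane, where it is due to
A. Podkorytov and to Brandolini and Travaglini (see \cite{BT}). For smooth
boundaries with finite order of contact see \cite{BCT}. A compactness argument
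shows that no assumption is needed.

\begin{theorem}\label{thm:fourier}
There is $c_d>0$ such that $w(\xi)\ge c_d\,v(\xi)^2$ for every convex body in
$\R^d$ and every $\xi\ne0$.
\end{theorem}

\begin{proof}
Since $w$ is even, we may assume $v(\xi)=|K(\xi)|$. Let $\mu$ be the image of the
measure $v(\xi)^{-1}\chi_C\,dx$ under $x\mapsto\xi\cdot x-\min_{y\in C}\xi\cdot y$.
Then $|\widehat\chi_C(\lambda\xi)|=v(\xi)|\widehat\mu(\lambda)|$ and, by Lemma
\ref{lem:caps},
\begin{equation}\label{class}
\supp\mu\subset[0,+\infty),\qquad\mu([0,1])=1,\qquad\mu([0,T])\le T^d\quad(T\ge1).
\end{equation}
It is enough to show that $\int_{1/2}^1|\widehat\mu|^2$ is bounded away from zero
on the finite positive measures satisfying \eqref{class}.

Suppose that this integral tends to zero along a sequence $\mu_k$. We may assume
that $\mu_k$ converges vaguely to a measure $\mu_\infty$ on $[0,+\infty)$. This
measure has polynomial growth, and $\mu_\infty([0,1])\ge1$. Choose a smooth even
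$\varphi\ge0$, not identically zero and supported in $(-1/8,1/8)$. Then
$\psi=\widehat\varphi$ is a Schwartz function, positive on $[0,1]$. By the
Cauchy--Schwarz inequality, $\widehat{\psi\mu_k}=\varphi*\widehat\mu_k$ tends to
zero on $[5/8,7/8]$. By the growth bound in \eqref{class}, it tends pointwise to
$\widehat{\psi\mu_\infty}$.

Now $\psi\mu_\infty$ is a nonzero finite measure on a half line. Its Fourier
transform is holomorphic in the lower half plane and continuous up to the real
axis. It vanishes on $[5/8,7/8]$, hence identically, by the reflection principle.
This is a contradiction.
\end{proof}

\subsection{Caps and normals in the plane}

Write $S(\theta,\phi)=S([\theta-\phi,\theta+\phi])$, which is the whole perimeter
when $\phi\ge\pi/2$. Define
\[
u(\rho\Theta)=\frac1\rho\,\sup_{\phi>0}\ \min\Big\{S(\theta,\phi),\frac1{\rho\phi}\Big\}.
\]
By monotonicity, for all $T\ge1$ and $\phi>0$,
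\begin{equation}\label{u}
u(T\xi)\le\frac{u(\xi)}T,\qquad
\rho\,u(\rho\Theta)\le\max\Big\{S(\theta,\phi),\frac1{\rho\phi}\Big\}.
\end{equation}
The upper bound for $w$ below is a form of Podkorytov's chord estimate \cite{Pod}.

\begin{proposition}\label{prop:planar}
If $d=2$ and $|\xi|\ge1$, then $w(\xi)^{1/2}\approx v(\xi)\approx u(\xi)$.
\end{proposition}

\begin{proof}
Let $\xi=\rho\Theta$. By Theorem \ref{thm:fourier} it suffices to prove
$w^{1/2}\lesssim u\lesssim v$.

Let $\nu$ be the inner unit normal. The divergence theorem gives
\[
2\pi\rho\,|\widehat\chi_C(\xi)|=\Big|\int_{\partial C}e^{-2\pi i\rho\Theta\cdot x}\,\Theta\cdot\nu\,ds\Big| .
\]
The points whose normal line makes an angle at most $\phi$ with $\Theta$
contribute at most $S(\theta,\phi)$. The other points form at most two graphs
over the variable $y=\Theta\cdot x$. On such a graph, say of $f$, the derivative
$f'$ is monotone, $|f'|\le1/\phi$, and $\Theta\cdot\nu\,ds=\pm f'(y)\,dy$.
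Integration by parts yields
\[
|\widehat\chi_C(\xi)|\le\frac c\rho\Big(S(\theta,\phi)+\frac1{\rho\phi}\Big)
\]
with $c$ absolute. The same bound holds for $\lambda C$, $\lambda\le1$, whose
measure is $\lambda S$. Take $\phi=1/(2\rho^2u(\xi))$. Then
$1/(\rho\phi)=2\rho u(\xi)$, which forces $S(\theta,\phi)\le\rho u(\xi)$. Hence
$w^{1/2}\lesssim u$.

Now fix $\phi$ and let $\ell=\min\{S(\theta,\phi),1/(\rho\phi)\}$. We must show
$v(\xi)\gtrsim\ell/\rho$. If $\phi\ge1$, this follows from
$v(\xi)\gtrsim\rho^{-2}$. Let $\phi<1$. After replacing $\Theta$ by $-\Theta$ if
necessary, the arc of the points having an inner normal within angle $\phi$ of
$\Theta$ has length at least $\ell/2$. Take a subarc of length $\ell/2$ through a
point where $\Theta\cdot x$ is minimal. Along it $\Theta\cdot x$ varies by at most
$\phi\ell/2\le1/\rho$, so it lies in $K(\xi)$. Its diameter is at least $\ell/4$.
By homothety, $K(\xi)$ also contains a disk of radius $\gtrsim1/\rho$. Since
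$K(\xi)$ is convex, its area is $\gtrsim\ell/\rho$.
\end{proof}

\section{Proofs of the main results}

All our lower bounds come from the lemma of Cassels and Montgomery
\cite[Ch.~6]{Mon}, averaged over a family of convex sets as in \cite{BT}.

\begin{lemma}\label{lem:lower}
Let $B\subset\R^d$ be a random convex body, symmetric about the origin, with
$|B|\ge2^{d+1}N$. If $\Pr(m\in B)\le\Gamma\,v(m)^2$ for all
$m\in\Z^d\setminus\{0\}$, then $D_C(N)\gtrsim N^2/\Gamma$.
\end{lemma}

\begin{proof}
Some translate of $\frac12B$ contains a set $A$ of at least $2N$ integer points.
The polynomial $Q(x)=(\card A)^{-1}|\sum_{a\in A}e^{2\pi ia\cdot x}|^2$ is
nonnegative. Its Fourier coefficients lie in $[0,1]$ and vanish outside $B$.
Therefore
\[
\sum_{m\in B\cap\Z^d}|\widehat\cP(m)|^2\ge\sum_{p,q\in\cP}Q(p-q)\ge NQ(0)\ge2N^2 .
\]
The term $m=0$ equals $N^2$. Remove it, take expectations, and apply
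\eqref{parseval} and Theorem \ref{thm:fourier}.
\end{proof}

Taking for $B$ a fixed ball and using Lemma \ref{lem:caps}, we get
\begin{equation}\label{ball}
D_C(N)\gtrsim N^2V(N^{1/d})^2\gtrsim1 .
\end{equation}
The next proposition adapts the rotated rectangles of \cite{BT}. See \cite{BBM}
for a variant with flat cylinders.

\begin{proposition}\label{prop:tubes}
Assume that $v(\rho\Theta)\gtrsim\rho^{-(d+1)/2}$ for $\rho\ge1$ and for $\Theta$
in a nonempty open subset $U$ of the unit sphere. Then, for all $Y\ge1$,
\[
D_C(N)\gtrsim\min\left\{Y^{d-1},N^2V(Y)^2\right\}.
\]
\end{proposition}

\begin{proof}
Let $\omega$ be uniformly distributed in a closed spherical cap contained in $U$.
Put
\[
B=\{\xi:\ |\xi\cdot\omega|\le X,\ \dist(\xi,\R\omega)\le Y\},
\]
where $X\approx N/Y^{d-1}$ is chosen so that $|B|=2^{d+1}N$. Fix a large constant
$A\ge2$. If $0<|m|\le AY$, then $v(m)\gtrsim V(Y)$, so
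$\Pr(m\in B)\lesssim v(m)^2/V(Y)^2$. If $|m|>AY$ and $m$ lies in one of the sets
$B$, then $m/|m|\in U\cup(-U)$ and $|m|\le2X$. Hence
\[
\Pr(m\in B)\lesssim(Y/|m|)^{d-1}\lesssim X^2Y^{d-1}|m|^{-d-1}\lesssim N^2Y^{1-d}v(m)^2 .
\]
Lemma \ref{lem:lower} completes the proof.
\end{proof}

For the upper bounds we put most of the points on a closed subgroup of $\T^d$. We
cut the subgroup into flat pieces and shift the points independently on each
piece, in the spirit of jittered sampling (see \cite{Mat}). Then $w$ has to be
estimated only on the annihilator of the subgroup.

\begin{lemma}\label{lem:upper}
Let $G$ be a closed subgroup of $\T^d$, with Haar probability measure $\mu_G$ and
annihilator $G^\perp\subset\Z^d$. Suppose that a random collection of $N$ points
has expected counting measure $N_0\mu_G+(N-N_0)dx$, where $0\le N_0\le N$.
Suppose also that the number of points in each $\lambda C+x$, $\lambda\le1$, has
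variance at most $\Sigma$. Then
\[
D_C(N)\le\Sigma+N^2\sum_{m\in G^\perp\setminus\{0\}}w(m).
\]
\end{lemma}

\begin{proof}
The expected square of the discrepancy is its variance plus the square of its
mean. As a function of $x$, the mean has Fourier coefficients of modulus
$N_0|\widehat\chi_{\lambda C}(m)|$ on $G^\perp\setminus\{0\}$, and zero elsewhere.
Integrate in $x$ and $\lambda$.
\end{proof}

As a first application, take $G=\T^d$ and $M=\lfloor N^{1/d}\rfloor$. Put one
uniform random point in each of the $M^d$ cubes of side $1/M$, and the other
$O(M^{d-1})$ points uniformly in $\T^d$, all independently. The boundary of
$\lambda C+x$ meets $O(M^{d-1})$ cubes. This gives the classical bound
\begin{equation}\label{jitter}
D_C(N)\lesssim N^{1-1/d}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For large $N$, Lemma \ref{lem:caps} provides $Y\ge1$ with $Y=N^2V(Y)^2$. Proposition
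\ref{prop:tubes} then gives the lower bound. For bounded $N$ it follows from
\eqref{ball}.

For the upper bound fix $Y\ge1$. Choose $\xi$ with $|\xi|=Y$ and
$v(\xi)\le2V(Y)$, and let $m$ be an integer point nearest to $\xi$. Then $m\ne0$,
$|m|\le2Y$, and $v(m)\lesssim V(Y)$ by Lemma \ref{lem:caps}. We may assume that
$q=|m_2|\ge|m_1|$. The group $G=\{x\in\T^2:m\cdot x\in\Z\}$ has annihilator $\Z m$.
It is the union of the $q$ segments
\[
s\mapsto\left(s,(j-m_1s)/m_2\right),\qquad0\le s<1,\qquad j=0,\dots,q-1 .
\]
Let $L=\lfloor N/q\rfloor$. On the $j$-th segment take the $L$ points with
$s=(i+U_j)/L$, $0\le i<L$, where the $U_j$ are independent and uniform in $[0,1)$.
Add $N-qL<q$ independent uniform points of $\T^2$.

Each segment meets the integer translates of $\lambda C+x$ in $O(1)$ intervals.
So its contribution to the count differs from its mean by $O(1)$. By independence
the total variance is $O(q)$. Lemma \ref{lem:upper}, Proposition
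\ref{prop:planar} and \eqref{u} give
\[
D_C(N)\lesssim q+N^2\sum_{k\ge1}u(km)^2\lesssim Y+N^2V(Y)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
a) If $V(Y)\gtrsim Y^{-1-\sigma}$, the bound follows from \eqref{formula}.
Conversely, assume $D_C(N)\gtrsim N^{2/(2\sigma+3)}$. Given $Y\ge1$, take
$N=\lceil(AY)^{\sigma+3/2}\rceil$. The upper bound in \eqref{formula} gives
$AY\lesssim Y+N^2V(Y)^2$. If $A$ is a large constant, we obtain
$V(Y)\gtrsim Y^{-1-\sigma}$. This implication does not use \eqref{H}.

b) By that implication, \eqref{ball} and \eqref{jitter}, we have
$D_C(N)\approx N^{1/2}$ exactly when $V(Y)\gtrsim Y^{-3/2}$. We claim that this is
equivalent to
\begin{equation}\label{Slower}
S(\theta,\phi)\gtrsim\phi\qquad\text{for all $\theta$ and all }0<\phi\le1 .
\end{equation}
If \eqref{Slower} holds, take $\phi=\rho^{-1/2}$ in the definition of $u$. If
$V(Y)\gtrsim Y^{-3/2}$, then \eqref{u} with $\rho=A^2/\phi^2$ gives
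$\phi/A\lesssim\max\{S(\theta,\phi),\phi/A^2\}$, and we take $A$ large. Finally,
arc length, viewed as a measure on the circle of normals, is additive under
Minkowski sums. So for $C-C$ this measure is the $\pi$-periodic lift of $S$.
Thus \eqref{Slower} says that the normal of $C-C$ is a Lipschitz function of arc
length.

c) The curvature is bounded on each arc. So the arc length measure of $C$ is
$\gtrsim d\theta$ outside the finitely many open intervals of normals at the
corners, and it vanishes on those intervals. Hence either \eqref{Slower} holds,
and b) applies, or $S$ vanishes on an open interval. The second case occurs
exactly when $C-C$ has a corner. Then $V(Y)\approx Y^{-2}$, by \eqref{u} and
Lemma \ref{lem:caps}. Since $C$ is not a polygon, $S\gtrsim d\theta$ on some
interval, which gives \eqref{H}. Now \eqref{formula} yields $N^{2/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
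a) Every boundary point lies on a ball of fixed radius contained in $C$. So
$V(Y)\gtrsim Y^{-(d+1)/2}$, and we apply \eqref{ball} and \eqref{jitter}.

b) The exponent increases with $r$. Moving to a point of maximal rank, we may
therefore assume that the inner normal $\nu$ is a $\cC^1$ map of constant rank $r$
on an open piece $\Omega$ of $\partial C$. For $p\in\Omega$ let
$L_p=\ker d\nu(p)$, and let $H_p$ be its orthogonal complement in the tangent
space, so that $\dim H_p=r$. Write the points of $\R^d$ as
\[
x=p+a+b+z\nu(p),\qquad a\in L_p,\quad b\in H_p,\quad z\in\R .
\]
We claim that, for $p$ in a compact subset of $\Omega$ and some fixed
$\varepsilon>0$,
\begin{equation}\label{inout}
|a|\le\varepsilon,\quad|b|^2\le\varepsilon z,\quad z\le\varepsilon
\quad\Longrightarrow\quad x\in C\quad\Longrightarrow\quad z\ge\varepsilon|b|^2 .
\end{equation}

Let $C_p$ be the intersection of $C$ with its tangent hyperplane at $p$. The set
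$C_p\cap\Omega$ is a level set of $\nu$. By the constant rank theorem it is a
manifold without boundary, with tangent space $L_p$ at $p$. It is also relatively
open in the convex set $C_p$. Hence $C_p$ spans $p+L_p$, and its relative boundary
misses $\Omega$. Consequently $p+a\in C$ whenever $a\in L_p$ and
$|a|\le\varepsilon_0$, with $\varepsilon_0>0$ uniform.

The second fundamental form is uniformly definite on $H_p$. So Taylor's formula
gives both implications in \eqref{inout} when $a=0$ and $x$ is near $p$. The first
implication follows in general, with a smaller $\varepsilon$, because $x$ is the
midpoint of $p+2a$ and $p+2b+2z\nu(p)$. For the second, let $x\in C$ and let
$\tau>0$ be a small constant. Then
\[
p+\tau b+\tau z\nu(p)=\tau x+(1-\tau)\Big(p-\frac{\tau}{1-\tau}a\Big)
\]
belongs to $C$ and is near $p$. Thus $z\gtrsim|b|^2$, and \eqref{inout} is proved.

If $r=d-1$, the normals $\nu(p)$ fill an open set, and \eqref{inout} gives
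$v(\rho\nu(p))\gtrsim\rho^{-(d+1)/2}$. We apply Proposition \ref{prop:tubes} with
$Y=N^{2/(3d-1)}$ and use $V(Y)\gtrsim Y^{-d}$.

Now let $r\le d-2$. Choose $p$ uniformly at random in a small compact
$r$-dimensional disk in $\Omega$ on which $\nu$ is bi-Lipschitz. Put
$Y=N^{2/(2d+r)}$ and
\[
B=\{\alpha+\beta+\zeta\nu(p):\ \alpha\in L_p,\ \beta\in H_p,\ |\alpha|\le1,\ |\beta|\le Y,\ |\zeta|\le X\},
\]
where $X\approx N/Y^r=Y^{d-r/2}$ is chosen so that $|B|=2^{d+1}N$. Since
$N^2Y^{-2d}=N^{2r/(2d+r)}$, Lemma \ref{lem:lower} reduces the theorem to
\begin{equation}\label{goal}
\Pr(m\in B)\lesssim Y^{2d}v(m)^2 .
\end{equation}

Let $\rho=|m|$. If $\rho\le4Y$, then \eqref{goal} follows from Lemma
\ref{lem:caps}. Let $\rho>4Y$. If $m\in B$, then $\nu(p)$ is within $O(Y/\rho)$ of
$\pm m/\rho$. Hence $\Pr(m\in B)\lesssim(Y/\rho)^r$. Fix $p$ with
$m=\alpha+\beta+\zeta\nu(p)\in B$. By symmetry we may assume $\zeta>0$, and then
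$\rho/2\le\zeta\le\min\{\rho,X\}$. Put $Z=\max\{1,Y^2/\rho\}$, so that
$Z\le Y\le\rho$. By the second implication in \eqref{inout}, every $x\in C$
satisfies
\[
m\cdot(x-p)\ge-\diam C-Y|b|+\tfrac12\varepsilon\rho|b|^2\ge-cZ .
\]
By the first implication, the points with $|a|\le\varepsilon$,
$|b|^2\le\varepsilon z$ and $z\le\varepsilon Z/\rho$ belong to $C$. They fill a
volume $\approx(Z/\rho)^{1+r/2}$, and they satisfy
\[
m\cdot(x-p)\lesssim1+Y(Z/\rho)^{1/2}+Z\lesssim Z .
\]
So they lie in $K(m/(c'Z))$ for some constant $c'\ge1$. Lemma \ref{lem:caps} gives
$v(m)\gtrsim Z^{-d}(Z/\rho)^{1+r/2}$. Therefore \eqref{goal} follows from
\[
\rho^2Z^{2d-2-r}\lesssim Y^{2d-r}.
\]
If $Z=1$, this holds because $\rho\le2X$. If $Z=Y^2/\rho$, the left side equals
$Y^4Z^{2d-4-r}$, and we use $Z\le Y$ and $2d-4-r\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimsharp}]
Let $k=d-r$. On $(0,1)^r$ define
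\[
F(x)=\Big(\sum_{i=1}^r\Big(\frac1{x_i}+\frac1{1-x_i}\Big)\Big)^{-1},
\]
and put $F=0$ elsewhere. On the cube $F$ is concave, being a multiple of a
harmonic mean of affine functions. It has a nondegenerate maximum at the center.
Given an invertible $r\times r$ matrix $A$ with columns $a_1,\dots,a_r$, let
\[
C=\left\{(Ax,y):\ x\in[0,1]^r,\ y\in[0,F(x)]^k\right\}.
\]
This is a convex body. Its face $y_1=F(x)$ has $r$ nonzero principal curvatures
over the center of the cube.

We estimate $\widehat\chi_C(\xi,0)=|\det A|\,\widehat{F^k}(A^T\xi)$. Let
$g(y)=e^{-1/y}$ for $y>0$ and $g(y)=0$ otherwise. Put $f_s(y)=g(y/s)\,g((1-y)/s)$.
Then
\[
F(x)^k=\frac1{(k-1)!}\int_0^\infty s^{k-1}\prod_{i=1}^rf_s(x_i)\,ds .
\]
The function $g$ is bounded, and its derivatives of positive order are bounded
and integrable. By Leibniz's rule, $\|f_s^{(j+1)}\|_1\le c_js^{-j}$ for all
$j\ge0$ and $s>0$. Hence $|\widehat f_s(\eta)|\lesssim|\eta|^{-1}(1+s|\eta|)^{-k-1}$.
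Integrating in $s$, and using the decay in the largest coordinate of $A^T\xi$, we
obtain
\[
|\widehat\chi_C(\xi,0)|\lesssim R(\xi):=|\xi|^{-k}\prod_{i=1}^r|a_i\cdot\xi|^{-1}.
\]
Since $R$ is homogeneous of degree $-d$, we also have $w(\xi,0)\lesssim R(\xi)^2$.

To choose $A$, let its columns be independent standard Gaussian vectors and let
$r/(2d)<\tau<1/2$. Then
\[
\mathbb E\Big(\sum_{n\in\Z^r\setminus\{0\}}R(n)^2\Big)^\tau
\le\sum_{n\ne0}\mathbb E\,R(n)^{2\tau}=c\sum_{n\ne0}|n|^{-2d\tau}<+\infty .
\]
So we can fix an invertible $A$ with $\sum_{n\ne0}R(n)^2<+\infty$.

Let $Y=\lfloor N^{2/(2d+r)}\rfloor$ and $G=(Y^{-1}\Z/\Z)^r\times\T^k$, so that
$G^\perp=Y\Z^r\times\{0\}$. By Halton's theorem \cite{Hal} there is a set of
$\lfloor N/Y^r\rfloor$ points of $\T^k$ with discrepancy $O((\log N)^{k-1})$ on
every box with sides parallel to the axes. Put an independent uniform translate
of this set on each of the $Y^r$ components of $G$. Place the remaining points,
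fewer than $Y^r$, independently and uniformly in $\T^d$. Each component meets the
integer translates of a homothetic copy of $C$ in $O(1)$ boxes. Lemma
\ref{lem:upper} gives
\[
D_C(N)\lesssim Y^r(\log N)^{2k-2}+N^2Y^{-2d}\sum_{n\ne0}R(n)^2
\lesssim N^{2r/(2d+r)}(\log N)^{2k-2}.\qedhere
\]
\end{proof}

From now on $d=2$. For each dyadic interval $I$ choose $\theta_I\in I$, taking
$\theta_I\in\supp S$ whenever $S(I)>0$. Let $\Theta_I$ be the corresponding unit
vector. For $t\ge1$ put
\[
X_I=(t/|I|)^{1/2},\qquad Y_I=(t|I|)^{1/2},
\]
\[
B_I(t)=\{\xi:\ |\xi\cdot\Theta_I|\le X_I,\ |\xi\cdot\Theta_I^\perp|\le Y_I\}.
\]
This rectangle has area $4t$, and its points satisfy $|\xi|\le5X_I$. Let
\[
E(t)=\{m\in\Z^2\setminus\{0\}:\ u(m)>1/t\}.
\]
Part a) of the next lemma is a dyadic counting estimate of the kind introduced by
Birman and Solomyak \cite{BS}.

\begin{lemma}\label{lem:tree}
Let $t,T\ge1$.
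\begin{enumerate}
\item[a)] $\cN(Tt)\lesssim T^{1/3}\cN(t)$.
\item[b)] $E(t)$ is covered by $O(\cN(t))$ rectangles $3B_I(t)$ with $S(I)>0$ and
$1\lesssim X_I,Y_I\lesssim t$.
\item[c)] $\card E(t)\lesssim t\cN(t)$, and
$\sum_{m\ne0,\ m\notin E(t)}u(m)^2\lesssim\cN(t)/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The family $\cT(t)$ contains the parents of its members. So there are exactly
$\cN(t)$ maximal dyadic intervals $J$ not in $\cT(t)$. If $I\subset J$,
$|I|=2^{-k}|J|$ and $I\in\cT(Tt)$, then $S(I)>(2^k/T)^{1/2}S(J)$. For given $J$
and $k$ there are thus at most $\min\{2^k,(T2^{-k})^{1/2}\}$ such intervals. The
sum over $k\ge0$ is $O(T^{1/3})$.

b) Let $m=\rho\Theta\in E(t)$. By the definition of $u$ we have
$S(\theta,t/\rho^2)>\rho/t$. If $t/\rho^2\ge\pi$, then $m\in B_{[0,\pi)}(t)$.
Otherwise consider the dyadic intervals with $t/\rho^2\le|I|<2t/\rho^2$. At most
three of them meet $[\theta-t/\rho^2,\theta+t/\rho^2]$, and one of these has
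$S(I)>\rho/(3t)$. This $I$ belongs to $\cT(9t)$. Moreover $\rho\le\sqrt2X_I$ and
$|\theta-\theta_I|\le2|I|$, so $m\in3B_I(t)$. We have used at most
$\cN(9t)\lesssim\cN(t)$ rectangles. The bounds on their sides follow from
$X_IY_I=t$, from $X_I\ge\pi^{-1/2}$, and from $3Y_IS(I)\ge1$ for $I\in\cT(9t)$.

c) Each rectangle in b) contains $O(t)$ integer points, which gives the first
bound. By a), the sum is at most
\[
\sum_{k\ge1}(2^{k-1}t)^{-2}\card E(2^kt)\lesssim\frac{\cN(t)}t\sum_{k\ge1}2^{-2k/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For the lower bound let $t=2N$. By \eqref{ball} we may assume that $\cT(t)$ is not
empty. Given $m=\rho\Theta\ne0$, let $n(m)$ be the number of $I\in\cT(t)$ with
$m\in B_I(t)$. For such an $I$ the distance from $\theta$ to $\theta_I$ in
$\R/\pi\Z$ is at most $2Y_I/\rho$, and $|I|=Y_I/X_I\le5Y_I/\rho$. Hence
\[
I\subset[\theta-\phi,\theta+\phi],\qquad\phi=7Y_I/\rho .
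\]
This has two consequences. Since $S(I)\ge1/Y_I$, we get
\[
u(m)\ge\frac1{7\rho Y_I}=\frac{X_I}{7\rho t}.
\]
Also, at most $2\phi/|I|=14X_I/\rho$ intervals of the same length as $I$ are
counted by $n(m)$. The possible values of $X_I$ form a geometric progression, so
$n(m)\lesssim t\,u(m)$. As $n(m)$ is an integer,
$n(m)\le n(m)^2\lesssim N^2v(m)^2$. Now apply Lemma \ref{lem:lower} to $B=B_I(t)$,
with $I$ uniform in $\cT(t)$. We obtain
$D_C(N)\gtrsim\card\cT(2N)\gtrsim\cN(N)$.

For the upper bound we average over lattices, in the manner of Korobov and Hlawka.
Let $p$ be a prime, and let $\Lambda$ be chosen uniformly among the $p+1$
sublattices of $\Z^2$ of index $p$. Its annihilator $\cP\subset\T^2$ has $p$
points, and
\[
\cD(\cP)\lesssim p^2\sum_{m\in\Lambda\setminus\{0\}}u(m)^2 .
\]
By \eqref{u} and Lemma \ref{lem:tree}\,c), the points of $p\Z^2$ contribute
$O(1)$ to the right side. Every other $m$ lies in $\Lambda$ with probability
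$1/(p+1)$. Fix $c_0$ such that $\card E(t)\le\frac14c_0t\cN(t)$ for all $t\ge1$,
and suppose first that
\begin{equation}\label{small}
c_0\,t\,\cN(t)\le p .
\end{equation}
With probability at least $3/4$, the set $\Lambda\setminus p\Z^2$ misses $E(t)$.
With probability at least $1/2$, the sum of $u^2$ over
$\Lambda\setminus(p\Z^2\cup E(t))$ is at most twice its mean, which is
$O(\cN(t)/(tp))$. So both events occur for some $\Lambda$, and
\begin{equation}\label{prime}
D_C(p)\lesssim1+p\,\cN(t)/t\lesssim\{\cN(t)+p/t\}^2 .
\end{equation}

If \eqref{small} fails for $t$, let $s$ be the first of the numbers
$t/2,t/4,\dots$ which satisfies it or is less than $1$. If $s<1$, then $p$ is
bounded and there is nothing to prove. Otherwise
$p/s<2c_0\cN(2s)\le2c_0\cN(t)$, and \eqref{prime} for $s$ gives
$D_C(p)\lesssim\cN(t)^2$. This proves the upper bound for primes.

By Schnirelmann's theorem (see \cite{Nat}), every $N\ge2$ is a sum of a bounded
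number of primes. Since $\cD^{1/2}$ is subadditive under unions, the bound holds
for all $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
a) Let $J$ be a dyadic interval with $S(J)>0$. Passing $k$ times to the heavier
half, we find $I\subset J$ with $|I|S(I)^2\ge8^{-k}|J|S(J)^2$. So $\cT(t)$
contains at least $\log_8t-O_J(1)$ subintervals of $J$. If $C$ is not a polygon,
then $\supp S$ is infinite, and there are arbitrarily many disjoint intervals $J$
of this kind. Hence $\cN(t)/\log t\to+\infty$.

b) By Lebesgue's differentiation theorem there are $c>0$ and a set $A$ of positive
measure such that $S(I)\ge c|I|$ for all dyadic $I$ meeting $A$. Counting those of
length $\approx t^{-1/3}$ gives $\cN(t)\gtrsim t^{1/3}$.
\end{proof}

The last lemma follows Davenport's idea \cite{Dav} of using a lattice whose
directions approximate the normals badly. See \cite{BMPS} for its use with
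infinite sets of directions.

\begin{lemma}\label{lem:dioph}
Let $0\le\eta\le1/2$. Assume that $|n\cdot\Theta^\perp|\ge c|n|^{-1-\eta}$ for all
$\theta\in\supp S$ and all $n\in\Z^2\setminus\{0\}$. Then
$D_C(N)\lesssim N^{2\eta}\cN(N)$.
\end{lemma}

\begin{proof}
Every integer $N\ge2$ is a sum of four squares. By subadditivity we may assume
$N=M^2$ with $M$ large. The grid $(M^{-1}\Z/\Z)^2$ gives
$D_C(N)\lesssim N^2\sum_{n\ne0}u(Mn)^2$.

Take a rectangle $3B_I(t)$ from Lemma \ref{lem:tree}\,b), and consider the
$n\in\Z^2$ with $Mn\in3B_I(t)$. The numbers $n\cdot\Theta_I^\perp$ lie in
$[-3Y_I/M,3Y_I/M]$. By the hypothesis, applied to differences, they are separated
by $\gtrsim(M/X_I)^{1+\eta}\gtrsim t^{-\eta}M/X_I$. One of these $n$ is zero, so the
number of the others is $O(t^{1+\eta}/N)$. Therefore
\[
\card(E(t)\cap M\Z^2)\lesssim t^{1+\eta}\cN(t)/N ,
\]
and this set is empty for $t=t_0:=c_1N^{1/(1+\eta)}$, if $c_1\le1$ is small. By
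Lemma \ref{lem:tree}\,a),
\[
D_C(N)\lesssim N\sum_{k\ge1}(2^kt_0)^{\eta-1}\cN(2^kt_0)
\lesssim Nt_0^{\eta-1}\cN(t_0)\lesssim N^{2\eta}\cN(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Every finite positive measure on $\R/\pi\Z$ which is not concentrated at one point
is the measure $S$ of a centrally symmetric convex body. This is a case of
Minkowski's existence theorem (see \cite{Sch}). So it is enough to construct $S$.

a) Normalize $\Phi(1)=1$. Define $N_j$ by $\Phi(N_j)=4^j$, and put
$\ell_j=2^jN_j^{-1/2}$. Then $4^{1/b}\le N_{j+1}/N_j\le4^{1/a}$, so that
\begin{equation}\label{ratio}
2^{1-1/a}\le\ell_{j+1}/\ell_j\le2^{1-1/b}<1/2 .
\end{equation}
Let
\[
S=\sum_{j\ge0}\ell_j\sum_{0\le k<2^j}\delta_{k\pi2^{-j}},
\]
and let $N_j\le N<N_{j+1}$. For every $\theta$ we have
$S(\theta,\pi2^{-j})\ge\ell_j$. Proposition \ref{prop:planar} gives
$V(N_j^{1/2})\gtrsim\ell_jN_j^{-1/2}=2^j/N_j$. By \eqref{ball},
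$D_C(N)\gtrsim4^j\approx\Phi(N)$.

Now let $t_j=2^{-j}N_j=2^j\ell_j^{-2}$. Suppose that $|I|=\pi2^{-l}$, and let
$i\le l$ be least such that the left endpoint of $I$ is a multiple of $\pi2^{-i}$.
By \eqref{ratio}, $S(I)\lesssim\ell_i$. So $I\in\cT(t_j)$ implies
$2^l\lesssim2^j(\ell_i/\ell_j)^2$. This forces $i\le j+O(1)$ and leaves
$O(1+|j-i|)$ values of $l$. Hence
\[
\cN(t_j)\lesssim\sum_{i\le j+O(1)}2^i(1+|j-i|)\lesssim2^j .
\]
Taking $t=t_j$, we see that the right side of \eqref{twosided} is $O(4^j)$.

Note also that $\cT(t_j)$ contains all the intervals of length $\pi2^{-j}$. So for
$\Phi(N)=N^a$ we have $\cN(t)\approx t^{a/(2-a)}$ and $V(Y)\gtrsim Y^{a-2}$. These
are the facts used in the two remarks after Theorem \ref{thm:range}.

b) Let $Q$ be a large power of $2$. We build a Cantor set whose $j$-th stage
consists of $k_j$ dyadic intervals of length $\pi Q^{-j}$, starting from $[0,\pi)$.
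Distinct directions of integer vectors with $|n|^2\le Q^j/10$ are at least
$10Q^{-j}>3\pi Q^{-j}$ apart. So, if $I$ belongs to stage $j$, at most one of them
lies within distance $|I|$ of $I$. Therefore at least $Q-3$ of the $Q$
subintervals of $I$ of length $\pi Q^{-j-1}$ are at distance $\ge\pi Q^{-j-1}$ from
all these directions. We keep either one or $Q-3$ of them, the same number for
every $I$ of stage $j$. In this way we can arrange either $k_j\approx Q^{\alpha j}$,
with any given $0<\alpha<1$, or $k_j\approx(1+j)^{\beta-1}$.

Let $S$ give mass $1/k_j$ to each interval of stage $j$. Given $n\ne0$, take the
least $j$ with $|n|^2\le Q^j/10$. Then the direction of $n$ is at distance
$\ge\pi Q^{-j-1}\gtrsim|n|^{-2}$ from $\supp S$. Lemma \ref{lem:dioph} with
$\eta=0$ and Theorem \ref{thm:all} give
\[
D_C(N)\approx\cN(N)\approx\sum_{j:\ Q^jk_j^2\le\pi N}k_j .
\]
This is $\approx N^{\alpha/(1+2\alpha)}$ in the first case and
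$\approx(\log N)^\beta$ in the second. The exponent $\alpha/(1+2\alpha)$ takes all
values in $(0,1/3)$.

c) Let $\eta=\min\{\varepsilon,1\}/2$. Consider the closed set of the $\theta$ such
that $|n\cdot\Theta^\perp|\ge c|n|^{-1-\eta}$ for all $n\ne0$. Its complement has
measure $\lesssim c\sum_{n\ne0}|n|^{-2-\eta}$, so the set has positive measure when
$c$ is small. Let $S$ be Lebesgue measure on it. Lemma \ref{lem:tree}\,a) gives
$\cN(N)\lesssim N^{1/3}$, and Lemma \ref{lem:dioph} gives
$D_C(N)\lesssim N^{1/3+\varepsilon}$.
\end{proof}

\end{document}
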